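\documentclass[a4paper,11pt]{article}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\sgn}{sgn}

\title{Perfect and stable equilibria in maximally entangled quantum games}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study which equilibria of maximally entangled two-player quantum games survive trembles. Every Nash equilibrium of every $n\times n$ game is trembling hand perfect. Yet in a generic game there are arbitrarily small trembles which destroy all pure equilibria. For generic $2\times2$ games we list all mixed equilibria and determine the stable components. They are the uniform equilibrium and at most three spheres, on each of which two outcomes occur with probability $1/2$.
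\end{abstract}

\section{Introduction}

Quantum game theory deals with players whose moves are operations on a shared quantum system \cite{meyer,ewl}. It has been applied to gambling \cite{gvw} and to markets \cite{ps}, and its standard model is the maximally entangled scheme of Eisert, Wilkens and Lewenstein \cite{ewl,ew}.

No gate is implemented exactly, so an equilibrium is useful only if it tolerates small errors. Classical game theory expresses this demand through perfectness \cite{selten}, properness \cite{myerson} and strategic stability \cite{km}. Paku\l a \cite{pakula} introduced trembles into quantum games, tested the perfectness of pure equilibria in three examples by plotting perturbed payoffs, and asked about the general case and about other criteria of stability. Particular decoherence channels \cite{chen,fa} and evolutionary stability \cite{it,ia} have also been studied. Mixed equilibria always exist \cite{fu}. The strongest structural result we know is due to Landsburg \cite{landsburg}, who showed that every equilibrium of a generic $2\times2$ game has one of five forms. His conditions are necessary ones, and one of the forms splits into about fifteen families of candidates. Bolonek-Laso\'n and Kosi\'nski \cite{bk} worked out the Prisoners' Dilemma by his method. The theory of nondegenerate semidefinite games \cite{ittv} does not apply, because here a symmetry produces continua of equilibria.

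In this paper we answer Paku\l a's question on perfectness for all maximally entangled two-player games (Theorem~\ref{th:perfect}), and show that pure equilibria are generically unstable in every dimension (Theorem~\ref{th:pure}). For $2\times2$ games we replace Landsburg's candidates by an exact list (Theorem~\ref{th:list}). Our main result, Theorem~\ref{th:stable}, decides the stability of each entry of the list.

\section{Perfectness and stability -- classical case}

An equilibrium is \emph{trembling hand perfect} if it is a limit of completely mixed profiles against which its strategies remain best replies. One favourable sequence of errors is enough. Kohlberg and Mertens \cite{km} ask for robustness against all of them. Let each player's strategy $\mu$ be replaced by $(1-\epsilon)\mu+\epsilon\eta$, where $\eta$ is completely mixed and $\epsilon$ is small. A closed set of equilibria passes their test if every such perturbed game has an equilibrium near the set. They then select the minimal sets, which we shall not do.

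The example game EG of \cite{pakula} has payoffs $(1,1)$, $(2,0)$, $(0,2)$, $(2,2)$ at the outcomes $CC$, $CD$, $DC$, $DD$. Its equilibrium $(D,D)$ is not perfect, since $D$ is weakly dominated. Such failures are exceptional: in a generic finite game every equilibrium is perfect and is by itself a stable set \cite{vandamme}. In generic quantum games the two notions will turn out to differ.

\section{Quantum games -- mixed strategies -- trembles}

An $n\times n$ game is given by an orthonormal basis $\psi_0,\dots,\psi_{n^2-1}$ of maximally entangled states and by payoff vectors $x$ for Alice and $y$ for Bob. The players apply gates to the initial state $\psi_0$, and the result is measured in this basis. All gates are allowed, so a pure strategy is an element of $G=PU(n)$, the unitary group modulo phases.

In a Schmidt basis $(U\otimes V^T)\psi_0=(UV\otimes I)\psi_0$, and we label Bob's gate $V^T$ by $V$. The payoffs are then $\$_x(UV)$ and $\$_y(UV)$, where
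\[
\$_x(g)=\bra{\psi_0}(g\otimes I)^\dagger P_x(g\otimes I)\ket{\psi_0},\qquad P_x=\sum_k x_k\ket{\psi_k}\bra{\psi_k}.
\]
A mixed strategy is a probability measure $\mu$ on $G$. It is completely mixed if it has full support. Its \emph{matrix} is $[\mu]=\int\Ad U\,d\mu(U)$, where $\Ad U$ is conjugation by $U$, written in an orthonormal basis $\Lambda_a$ of the traceless Hermitian matrices. These matrices form a compact convex set $K$. The representation $\Ad$ is absolutely irreducible, and the Haar measure has matrix $0$.

Since $\ket{\psi_0}\bra{\psi_0}=n^{-2}I+n^{-1}\sum_a\Lambda_a\otimes\Lambda_a^T$, strategies with matrices $R$ and $S$ give the payoffs
\begin{equation}\label{eq:pay}
\bar x+\tr(ARS),\qquad \bar y+\tr(BRS).
\end{equation}
Here $\bar x,\bar y$ are the averages of the entries of $x,y$, and $A,B$ are fixed real matrices. We identify equilibria having the same pair $(R,S)$. The payoffs are invariant under $(R,S)\mapsto(RO,O^TS)$ for $O\in\Ad G$, so equilibria come in \emph{orbits}.

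A \emph{tremble} assigns to each intended gate $U$ a completely mixed strategy $\eta_U$, with $[\eta_U]$ continuous in $U$. Its size is $\max_U\|[\eta_U]-\Ad U\|$, in the Frobenius norm. Two kinds will be used:
\begin{itemize}
\item \emph{Selten trembles}, $\eta_U=(1-\epsilon)\delta_U+\epsilon\eta$;
\item \emph{noise}, which replaces $U$ by $hU$ (for Bob, $V$ by $Vh$), with $h$ drawn from a fixed distribution.
\end{itemize}
Trembling players can realise exactly the matrices in the convex hulls $K_A$ and $K_B$ of their matrices $[\eta_U]$. The perturbed game is therefore (\ref{eq:pay}) on $K_A\times K_B$.

A closed set of equilibria is \emph{stable} if each of its neighbourhoods contains an equilibrium of every game perturbed by sufficiently small trembles. Allowing only Selten trembles gives the weaker test of Kohlberg and Mertens. Perfectness is defined as in Section 2, with convergence in total variation.

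\section{Analysis}

\subsection{$n\times n$ games -- perfectness and pure equilibria}

Noise is called isotropic if its distribution is invariant under conjugation. By Schur's lemma the matrix of this distribution is $\lambda I$.

\begin{theorem}\label{th:perfect}
Every Nash equilibrium of every $n\times n$ game is trembling hand perfect. Isotropic noise with $\lambda>0$ leaves the equilibria in intended strategies unchanged.
\end{theorem}

\begin{proof}
Mixing the opponent's strategy with the Haar measure, with weight $\epsilon$, makes it completely mixed and multiplies its matrix by $1-\epsilon$. Isotropic noise multiplies a player's matrix by $\lambda$. Positive factors do not change the best replies in (\ref{eq:pay}).
\end{proof}

For the Prisoners' Dilemma, insensitivity to depolarisation was observed in \cite{chen}. For $n=2$ the theorem covers von Mises--Fisher noise on the sphere $SU(2)$ with any concentration $\kappa>0$. Indeed, the polar angle $\phi$ has density proportional to $e^{\kappa\cos\phi}\sin^2\phi$ and $\tr\Ad h=\sin3\phi/\sin\phi$. This gives $\lambda=I_3(\kappa)/I_1(\kappa)>0$, where $I_k$ are the modified Bessel functions.

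Perfectness thus excludes nothing. Stability is much more selective.

\begin{theorem}\label{th:pure}
Let each of $x,y$ have distinct entries, and suppose that for every $\lambda>0$ some entry of $x-\lambda y$ occurs only once. Then the set of pure equilibria is not stable. It has a neighbourhood which, for suitable arbitrarily small noise, contains no equilibrium.
\end{theorem}

The hypothesis holds for almost all $(x,y)$, since repeating every entry imposes at least two independent equations and there is only one parameter $\lambda$.

\begin{proof}
Each player alone can give $UV$ any value, so in a pure equilibrium $UV$ maximises both $\$_x$ and $\$_y$. Every $\psi_k$ is reached by exactly one element of $G$. Hence each of these functions has a unique maximiser, and we may assume that it is the same element $g_*$. The difference $\$_x(g_*)-\$_x(g)$ is at least a positive multiple of $1-|\tr g_*^\dagger g|^2/n^2$. So the Hessian $H_x$ of $X\mapsto\$_x(g_*e^{iX})$ at $0$, for traceless Hermitian $X$, is negative definite. The same holds for $H_y$.

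Let $d_x(h)$ be the gradient of $X\mapsto\$_x(hg_*e^{iX})$ at $0$. We claim that
\begin{equation}\label{eq:shift}
H_x^{-1}d_x(h)\ne H_y^{-1}d_y(h)\quad\text{for some }h\in G.
\end{equation}
Suppose not, and choose $X\ne0$ and $\lambda>0$ with $H_xX=\lambda H_yX$. Then $\langle d_x(h),X\rangle=\lambda\langle d_y(h),X\rangle$ for all $h$. This says that the commutator $i[P_{x-\lambda y},I\otimes X^T]$ has zero expectation in every state $(g\otimes I)\psi_0$. Both its partial traces vanish, because those of $P_{x-\lambda y}$ are scalar. It therefore equals $\sum o_{ab}\Lambda_a\otimes\Lambda_b^T$, with $\sum o_{ab}(\Ad g)_{ab}=0$ for all $g$. By Burnside's theorem the matrices $\Ad g$ span all matrices, so the commutator is zero. A state $\psi_k$ belonging to a simple eigenvalue of $P_{x-\lambda y}$ is then an eigenvector of $I\otimes X^T$. As $\psi_k$ has full Schmidt rank, $X$ is scalar, hence zero. This contradiction proves (\ref{eq:shift}).

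Let Alice's gate be multiplied by this $h$ with probability $\epsilon$. Add for both players a small admixture of the Haar measure, which does not affect best replies. The payoffs become $f_x(UV)$ and $f_y(UV)$, with $f_x(g)=(1-\epsilon)\$_x(g)+\epsilon\$_x(hg)$. For small $\epsilon$ the unique maximiser of $f_x$ is $g_*e^{iX}$ with $X=-\epsilon H_x^{-1}d_x(h)+O(\epsilon^2)$. By (\ref{eq:shift}) it differs from that of $f_y$, so there is no equilibrium in pure intended strategies.

Finally, if Bob's matrix is close to $\Ad V_0$ and $\epsilon$ is small, Alice's payoff is $C^2$-close to $U\mapsto\$_x(UV_0)$. It then has a unique maximiser, and the same holds for Bob. Thus in a fixed neighbourhood of the pure equilibria every perturbed equilibrium has pure intended strategies, and none exists.
\end{proof}

\subsection{$2\times2$ games -- the list of equilibria}

In the scheme of \cite{ew,pakula} the outcomes $CC,CD,DC,DD$, numbered $0,1,2,3$, are the states $(\sigma_k\otimes I)\psi_0$ up to phases. Here $\sigma_0=I$ and $\sigma_1,\sigma_2,\sigma_3$ are the Pauli matrices. The set $K$ is the convex hull of $SO(3)$, as in the usual description of two qubits by a correlation matrix \cite{hh}. Put $Z_k=\Ad\sigma_k$, so that $Z_0=I$, $Z_1=\diag(1,-1,-1)$, and so on. Outcome $k$ has probability $\frac14(1+\tr Z_kRS)$, whence
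\[
A=\tfrac14\sum_kx_kZ_k=\diag(a_1,a_2,a_3),\qquad B=\tfrac14\sum_ky_kZ_k=\diag(b_1,b_2,b_3).
\]
We write $c_i=a_ib_i$. The game is \emph{generic} if the $|a_i|$ are distinct and nonzero, and so are the $|b_i|$. This is Landsburg's condition that each player's four payoffs are distinct, as are their six pairwise sums.

\begin{theorem}\label{th:list}
Let the game be generic, and let $AB$ not be a positive multiple of $I$. The connected components of its set of equilibria are exactly the following.
\begin{itemize}
\item[$\mathcal U$:] The uniform equilibrium $R=S=0$.
\item[$\mathcal S_c$:] For each positive eigenvalue $c$ of $AB$, the set of pairs
\[
R=uv^T,\quad S=\frac{v(Bu)^T}{|Bu|},\qquad |u|=|v|=1,\quad ABu=cu.
\]
\item[$\mathcal P$:] The orbit of $(Z_k,I)$, if the same $k$ maximises $\tr Z_kA$ and $\tr Z_kB$.
\item[$\mathcal T$:] The orbit of $(-\beta Z_kB^{-1},-\alpha A^{-1})$, if the same $k$ maximises $\tr Z_kA^{-1}$ and $\tr Z_kB^{-1}$. The two maxima are $1/\alpha$ and $1/\beta$.
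\item[$\mathcal E$:] The orbit of $(\diag(r_1,r_2,r_3),\diag(s_1,s_2,s_3))$ with
\[
r_i=s_j=1,\qquad r_j=r_l=-b_i/b_l,\qquad s_i=s_l=-a_j/a_l,
\]
if $\det A<0$, $\det B<0$ and the indices can be ordered so that $|a_i|>|a_l|>|a_j|$ and $|b_j|>|b_l|>|b_i|$.
\end{itemize}
\end{theorem}

The proof is in Appendix A. The component $\mathcal P$ consists of the pure equilibria. Each player mixes two gates in $\mathcal E$ and three in $\mathcal T$. All three components are copies of $SO(3)$.

If $c=c_i$ is a simple eigenvalue, then $\mathcal S_c$ is a two-dimensional sphere. The condition $c_i>0$ says that the players agree on which is better on average, the pair of outcomes $\{0,i\}$ or the complementary pair. On the sphere each outcome of the better pair has probability $1/2$, and the payoffs are $\bar x+|a_i|$ and $\bar y+|b_i|$. If $c$ is a double eigenvalue, $\mathcal S_c$ is a three-dimensional manifold.

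\subsection{$2\times2$ games -- stable equilibria}

\begin{theorem}\label{th:stable}
Let the game be generic, and let $B$ be a positive multiple of neither $A$ nor $A^{-1}$. A component of equilibria is stable if and only if it is $\mathcal U$ or a sphere $\mathcal S_c$ with $c$ simple. Moreover, the union of the components $\mathcal P$, $\mathcal T$, $\mathcal E$ fails even the test of Kohlberg and Mertens, for an open set of matrices of the Selten trembles.
\end{theorem}

Some exclusion is necessary. If $B=\lambda A$ with $\lambda>0$, the maximisers of $\tr ARS$ on $K_A\times K_B$ are equilibria, so $\mathcal P$ is stable.

The positive part uses the index of a component, a standard tool for finite games \cite{ritzberger,gw}. A zero index does not by itself imply instability \cite{hauk}, so for the negative part we construct the trembles explicitly.

\begin{proof}
The assertions of instability are proved in Appendix C. To prove stability, let $\Pi$ be the nearest point projection onto $K$. The equilibria are the zeros of the map
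\[
\Phi(R,S)=\bigl(R-\Pi(R+(SA)^T),\;S-\Pi(S+(BR)^T)\bigr)
\]
of $\mathbb R^{18}$. The perturbed equilibria are the zeros of the same map with projections onto $K_A$ and $K_B$.

For trembles of size at most $\epsilon$, these sets are within Hausdorff distance $\epsilon$ of $K$. If $p,p'$ are the projections of $z$ onto $K$ and $K_A$, then
\[
\langle z-p,p'-p\rangle\le\epsilon\|z-p\|,\qquad\langle z-p',p-p'\rangle\le\epsilon\|z-p'\|.
\]
Adding gives $\|p-p'\|^2=O(\epsilon)$ on bounded sets, so the perturbed map is uniformly close to $\Phi$ there. It is thus enough to show that $\Phi$ has nonzero Brouwer degree on small invariant neighbourhoods of the component.

The map $\Phi$ commutes with $(R,S)\mapsto(RO,O^TS)$. Let $O$ run over the rotations about a unit vector $e$. The fixed subspace consists of the pairs $(\xi e^T,e\zeta^T)$, and its complement is $\mathbb C^6$ with the circle acting by scalars. By Appendix B the degree can be computed on the fixed subspace. We have $\xi e^T\in K$ exactly when $|\xi|\le1$ (see Lemma~\ref{lem:br}(b) in Appendix A). So $\Phi$ restricts to
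\[
\Phi_0(\xi,\zeta)=\bigl(\xi-\pi(\xi+A\zeta),\;\zeta-\pi(\zeta+B\xi)\bigr),
\]
where $\pi$ is the projection onto the unit ball.

Near the origin $\Phi_0=(-A\zeta,-B\xi)$, so $\mathcal U$ has degree $-\sgn\det AB\ne0$.

A sphere $\mathcal S_{c_i}$ meets the fixed subspace in the two points $\pm(e_i,\sgn(b_i)e_i)$. At both of them the derivative of $\Phi_0$ is the identity on the coordinates $(\xi_i,\zeta_i)$. On $(\xi_j,\zeta_j)$, $j\ne i$, it is
\[
\begin{pmatrix}1+|a_i|&0\\0&1+|b_i|\end{pmatrix}^{-1}
\begin{pmatrix}|a_i|&-a_j\\-b_j&|b_i|\end{pmatrix}.
\]
The sphere therefore has degree $2\sgn\prod_{j\ne i}(c_i-c_j)\ne0$.
\end{proof}

\subsection{The Prisoners' Dilemma and the example game}

In the Prisoners' Dilemma $x=(3,0,5,1)$ and $y=(3,5,0,1)$, so $4A=\diag(-3,7,-1)$ and $4B=\diag(7,-3,-1)$. The conditions for $\mathcal P$, $\mathcal T$ and $\mathcal E$ all fail. There remain $\mathcal U$, with payoff $9/4$, and one sphere, with payoff $5/2$. These equilibria are known \cite{ew,bk}, and Theorem~\ref{th:stable} shows that both components are stable. The profile $(Q,Q)$ examined in \cite{pakula}, with $Q=i\sigma_3$, is an equilibrium only when the gates are restricted \cite{bh}.

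In EG the profile $(D,D)$ gives both players their highest payoff. It is therefore a quantum equilibrium, and it is perfect by Theorem~\ref{th:perfect}. Since EG is not generic, Theorem~\ref{th:stable} does not apply to it.

\subsection{The Stag Hunt}

Here $x=(10,0,8,7)$ and $y=(10,8,0,7)$, so $4A=\diag(-5,11,9)$ and $4B=\diag(11,-5,9)$. All five kinds of component occur.

\begin{center}
\begin{tabular}{c|l|c|c}
component & description & payoff & stable\\ \hline
$\mathcal P$ & contains $(C,C)$ and $(Q,Q)$ & $10$ & no\\
$\mathcal S_{c_3}$ & outcomes $CC$ and $DD$ equally likely & $17/2$ & yes\\
$\mathcal E$ & contains the classical mixed equilibrium & $70/9$ & no\\
$\mathcal T$ & three gates for each player, $k=3$ & $805/109$ & no\\
$\mathcal U$ & all outcomes equally likely & $25/4$ & yes
\end{tabular}
\end{center}

In \cite{pakula} the three angles of a gate, or two of them, are smeared by independent von Mises distributions, and $(C,C)$ is seen to fail below a threshold of the concentration $\kappa$. Let $w_k$ be the weight of $\sigma_k$ in Alice's smeared $C$. Bob's gain from playing $C$ rather than $Q$ is $3(w_0-w_3)-8(w_2-w_1)$. With $q=I_1(\kappa)/I_0(\kappa)$ this equals $(3q^2+11q-8)/2$ for two angles and $q(11q-5)/2$ for three. The preference is thus reversed exactly at $q=(\sqrt{217}-11)/6$ and at $q=5/11$.

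These thresholds belong to that particular smearing. Von Mises--Fisher noise on $SU(2)$ never destroys the Pareto optimal equilibria, while other trembles destroy them at arbitrarily small size.

\section{Conclusions}

With maximal entanglement and unrestricted gates, every equilibrium is trembling hand perfect, but generically the pure equilibria are not stable. In the $2\times2$ games of Theorem~\ref{th:stable}, a stable component gives a uniform lottery over two or four outcomes. This is so even when both players prefer the same outcome, which is a strict equilibrium of the classical game.

Our statements concern exact equilibria; a destroyed equilibrium remains an approximate one. Partial entanglement, more than two players, properness, and the classification for $n>2$ or for the excluded $2\times2$ games are not treated here.

\section{Appendix A -- Best replies and the proof of Theorem~\ref{th:list}}

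The following description of best replies is a form of Landsburg's eigenspace argument \cite{landsburg}. The faces of $K$ are also described in \cite{sss}.

\begin{lemma}\label{lem:br}
Write a real $3\times3$ matrix as $N=O_2\diag(d_1,d_2,d_3)O_1^T$, with $O_1,O_2\in SO(3)$ and $d_1\ge d_2\ge|d_3|$. The maximum of $\tr RN$ over $R\in K$ is $d_1+d_2+d_3$, which is positive unless $N=0$. There are four types.
\begin{itemize}
\item[(a)] If $d_2+d_3>0$, the only maximiser is $O_1O_2^T$.
\item[(b)] If $d_1>d_2=-d_3$, the maximisers are $O_1(1\oplus t\varrho)O_2^T$ with $0\le t\le1$ and $\varrho\in SO(2)$.
\item[(c)] If $d_1=d_2=-d_3>0$, then $N=-d_1O$ with $O\in SO(3)$. The maximisers are given by $RO=2\rho-I$, with $\rho$ symmetric, positive semidefinite and of trace one.
\item[(d)] If $N=0$, every $R$ is a maximiser.
\end{itemize}
For every maximiser, $RN$ and $NR$ are symmetric.
\end{lemma}

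\begin{proof}
For $g=q_0I+i\sum q_k\sigma_k$ the diagonal part of $\Ad g$ is $\sum q_k^2Z_k$. So for $R=O_1(\Ad g)O_2^T$ the trace $\tr RN$ is the average, with weights $q_k^2$, of the numbers
\[
d_1+d_2+d_3\ \ge\ d_1-d_2-d_3\ \ge\ -d_1+d_2-d_3\ \ge\ -d_1-d_2+d_3.
\]
It is maximal when $q$ is supported on the largest of them. This means that $\Ad g$ is the identity in (a) and a rotation about $e_1$ in (b). In (c) it means that $RO$ is a half-turn $2ee^T-I$. Taking convex hulls gives the list. The last assertion follows by differentiating $\tr ORN$ and $\tr RON$ at $O=I$.
\end{proof}

Let $(R,S)$ be an equilibrium and put $M=RS$. The lemma applies to Alice with $N=SA$ and to Bob with $N=BR$. The substitution $(R,S,A,B)\mapsto(S^T,R^T,B,A)$ exchanges the players, so each of the first three cases below also covers its mirror image.

\medskip\noindent\emph{Case 1: $SA=0$.} Then $S=0$ is a best reply, which forces $BR=0$. This is $\mathcal U$.

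\medskip\noindent\emph{Case 2: $R$ is a rotation.} Then $BR$ has distinct singular values, so it has type (a) and $S$ is a rotation. Two rotations form an equilibrium exactly when $M$ maximises both $\tr AM$ and $\tr BM$. Each maximiser is unique and is one of the $Z_k$. This is $\mathcal P$.

\medskip\noindent\emph{Case 3: $SA$ has type (c).} Then $S=-\alpha OA^{-1}$ with $\alpha>0$. It has three distinct singular values, which maximisers of types (a) and (b) do not. So $BR$ also has type (c), and $R=-\beta B^{-1}O'$ with $\beta>0$.

Put $Z=O'O$. The matrix $B^{-1}Z=-RO/\beta$ is symmetric, so its square is $B^{-2}$. It commutes with its square, hence it is diagonal, and $Z=Z_k=\diag(z_1,z_2,z_3)$. By (c), $R$ is a best reply exactly when $\beta\tr Z_kB^{-1}=1$ and $\beta z_i/b_i\le1$ for all $i$. The inequalities say that all pairwise sums of the numbers $z_i/b_i$ are nonnegative, that is, $k$ maximises $\tr Z_kB^{-1}$. Bob's condition is the same with $\alpha$ and $A$, because $O^T(SO')O=-\alpha A^{-1}Z_k$. This is $\mathcal T$.

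\medskip\noindent\emph{Case 4: both matrices have type (b), and neither $R$ nor $S$ is a rotation.} Let $R$ have singular values $(1,t,t)$ with $t<1$, and let $SA$ have $(d_1,d_2,d_3)=(d,m,-m)$ with $d>m\ge0$. With $u=O_1e_1$, $v=O_2e_1$ and $\Sigma=S^TS$, the lemma gives
\begin{gather*}
Rv=u,\quad R^Tu=v,\quad SAu=dv,\quad AS^Tv=du,\\
RR^T=t^2I+(1-t^2)uu^T,\qquad A\Sigma A=m^2I+(d^2-m^2)uu^T.
\end{gather*}
The matrix $MA$ is symmetric, with eigenvalue $d$ on $u$ and eigenvalues $\pm tm$ on $u^\perp$. Exchanging the players gives $s<1$, $d'>m'\ge0$ and unit vectors $u',v'$ with
\begin{gather*}
S^Tv'=u',\quad Su'=v',\quad R^TBu'=d'v',\quad BRv'=d'u',\\
\Sigma=s^2I+(1-s^2)u'u'^T,\qquad BRR^TB=m'^2I+(d'^2-m'^2)u'u'^T.
\end{gather*}
The matrix $BM$ is symmetric, with eigenvalue $d'$ on $u'$ and eigenvalues $\pm sm'$ on $u'^\perp$. Taking determinants,
\begin{equation}\label{eq:det}
s^2\det A=-dm^2,\qquad t^2\det B=-d'm'^2.
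\end{equation}
We record three consequences.
\begin{itemize}
\item[(i)] We have $MAB=AM^TB=ABM$. So $AB$ commutes with $MA$, and $ABu=cu$ for some $c$.
\item[(ii)] If $u'$ lies on a coordinate axis, then $A\Sigma A$ is diagonal, so $u$ lies on one too. The converse holds by symmetry.
\item[(iii)] If $s>0$, then $u$ and $u'$ do not lie on the same axis $e_i$. Otherwise $s^2a_j^2=m^2$ for both $j\ne i$.
\end{itemize}

Suppose $s=t=0$. Then $R=uv^T$, $S=v'u'^T$ and $v'=\pm v$. Changing the signs of $u'$ and $v'$ if necessary, we get $v'=v$, $Au'=du$ and $Bu=d'u'$. So the equilibrium lies in $\mathcal S_c$ with $c=dd'>0$. Conversely, every point of $\mathcal S_c$ is an equilibrium by (b).

Suppose $t=0<s$. Then $R=uv^T$, so $v'\parallel v$. As $S$ is invertible, $SAu=dv$ gives $Au\parallel u'$, while $AS^Tv=du$ gives $Au'\parallel u$. Thus $u$ is an eigenvector of $A^2$, and $u,u'$ lie on the same axis, contrary to (iii). The case $s=0<t$ is symmetric.

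Suppose finally $s,t>0$. By (\ref{eq:det}), $\det A$ and $\det B$ are negative. Assume first that $u$ is not on a coordinate axis, so that $c$ is a multiple eigenvalue of $AB$. We have
\[
BM(Au)=dBu=dc\,A^{-1}u,\qquad \Sigma(Au)=d^2A^{-1}u.
\]
Hence $BM-(c/d)\Sigma$ annihilates $Au$. The second equation also shows that $Au$ is not an eigenvector of $\Sigma$, so its components along $u'$ and in $u'^\perp$ are both nonzero. Each component is annihilated separately, which gives $c=dd'$ and $m'=d's$. By (ii) the argument also applies with the players exchanged, and gives $m=dt$. Now (\ref{eq:det}) yields $\det AB=c^3$. Therefore $AB=cI$ with $c>0$, which is excluded.

By (ii) and (iii) we may thus take $u=e_i$ and $u'=e_j$ with $i\ne j$. Let $l$ be the third index. Comparing the diagonal entries of $A\Sigma A$ and of $BRR^TB$ gives
\[
d=s|a_i|,\quad m=|a_j|=s|a_l|,\qquad d'=t|b_j|,\quad m'=|b_i|=t|b_l|.
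\]
These equations determine $s$ and $t$, and they imply the inequalities stated for $\mathcal E$.

Moving along the orbit, we may assume $R=(RR^T)^{1/2}$, which is diagonal. Then $v\parallel e_i$ and $v'\parallel e_j$. The rotation $S\Sigma^{-1/2}$ preserves both axes, so $S$ is diagonal. Its signs are fixed by $(MA)_{ii}>0$, $(BM)_{jj}>0$ and $\det S>0$. Hence there is at most one such orbit.

Conversely, for the pair displayed in $\mathcal E$, the entries of $SA$ in positions $i,j,l$ are $-a_ia_j/a_l$, $a_j$, $-a_j$, and the first exceeds $|a_j|$. So $R$ is a best reply by (b), and symmetrically so is $S$.

The listed sets are compact, connected and disjoint, so they are the components. \qed

\section{Appendix B -- Degree and circle symmetry}

The following fact is standard in equivariant degree theory (see \cite{imv}). We include a proof.

\begin{lemma}
Let the circle act on $\mathbb R^k\oplus\mathbb C^l$, trivially on the first summand and by scalars on the second. Let $\Phi$ be a continuous equivariant map of this space to itself, with no zeros on the boundary of a bounded invariant open set $\Omega$. Then $\deg(\Phi,\Omega)=\deg(\Phi|_{\mathbb R^k},\Omega\cap\mathbb R^k)$.
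\end{lemma}

\begin{proof}
After convolution with a radial kernel we may assume that $\Phi$ is smooth. Add to $\Phi(\xi,z)$ the equivariant term $(p,Lz)$, with a small vector $p$ and a small complex matrix $L$. This changes neither degree. For $z\ne0$ the added term is a surjective linear function of $(p,L)$. By Sard's theorem, for almost all $(p,L)$ the zeros with $z\ne0$ are regular, hence isolated. But they come in circles, so there are none.

At a zero with $z=0$, equivariance makes the derivative block diagonal, with a complex linear second block. For almost all $(p,L)$ both blocks are invertible. The second has positive real determinant, so the zero contributes equally to both degrees.
\end{proof}

\section{Appendix C -- Trembles which destroy equilibria}

By Lemma~\ref{lem:br}, $0$ is an interior point of $K$. Mixing with the Haar measure shows that every interior point is the matrix of a completely mixed strategy. In this appendix $R,S$ denote the matrices of the intended strategies. They differ from the realised ones by at most the size of the trembles.

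\subsection{A necessary condition for survival}

Take Selten trembles of weight $\epsilon/(1+\epsilon)$, whose distributions $\eta$ have matrices $T$ for Alice and $W$ for Bob. Then Alice maximises $\tr R(S+\epsilon W)A$ and Bob maximises $\tr B(R+\epsilon T)S$.

Each of $\mathcal P,\mathcal T,\mathcal E$ is the orbit of a pair of invertible matrices $R_0=\diag(r_i)$, $S_0=\diag(s_i)$. For $i\ne j$ put $\Delta=c_i-c_j$, $\Gamma=a_ib_j-a_jb_i$ and
\[
F_{ij}=\Gamma r_i(b_ir_is_j-b_jr_js_i)+\Delta r_j(b_ir_is_i-b_jr_js_j).
\]
Let $F^*_{ij}$ be obtained from $F_{ij}$ by exchanging $a$ with $b$ and $r$ with $s$; this reverses the sign of $\Gamma$. For $w,\tau\in\mathbb R^3$ define
\[
L_{ij}=F_{ij}w_j+F^*_{ij}\tau_j,\qquad\Theta(w,\tau)=L_{12}L_{23}L_{31}-L_{21}L_{32}L_{13}.
\]

\begin{lemma}\label{lem:obs}
Let $\Theta(w,\tau)\ne0$ and $|v|=1$. There is $\delta>0$ such that the perturbed game has no equilibrium within $\delta$ of the orbit whenever
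\[
0<\epsilon<\delta,\qquad\|T-B^{-1}\tau v^T\|<\delta,\qquad\|W-vw^TA^{-1}\|<\delta.
\]
\end{lemma}

\begin{proof}
Otherwise there is a sequence of equilibria $(R,S)\to(R_0O,O^TS_0)$ along which $\epsilon\to0$, $BT\to\tau v^T$ and $WA\to vw^T$. Put $p=Ov$, $M=RS$ and $Y=RS^{-T}$. The matrices $M$ and $Y$ tend to diagonal matrices with entries $\mu_i=r_is_i$ and $\zeta_i=r_i/s_i$.

Apply the last assertion of Lemma~\ref{lem:br} to both players, and transform two of the four resulting matrices by $N\mapsto S^{-1}NS^{-T}$. Together with $YM^T=RR^T$, this gives five symmetric matrices:
\begin{equation}\label{eq:five}
\begin{gathered}
MA+\epsilon RWA,\qquad AY+\epsilon S^{-1}WAY,\\
BM+\epsilon BTS,\qquad BY+\epsilon BTS^{-T},\qquad YM^T.
\end{gathered}
\end{equation}
For a pair $i\ne j$ consider the linear forms
\begin{gather*}
\ell_1=a_jM_{ij}-a_iM_{ji},\qquad \ell_2=a_iY_{ij}-a_jY_{ji},\\
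\ell_3=b_iM_{ij}-b_jM_{ji},\qquad \ell_4=b_iY_{ij}-b_jY_{ji},\\
\ell_5=\zeta_iM_{ji}-\zeta_jM_{ij}+\mu_jY_{ij}-\mu_iY_{ji}.
\end{gather*}
They satisfy
\begin{equation}\label{eq:inv}
\begin{aligned}
\Delta M_{ij}&=a_i\ell_3-b_j\ell_1,&\qquad \Gamma Y_{ij}&=b_j\ell_2-a_j\ell_4,\\
\Delta M_{ji}&=a_j\ell_3-b_i\ell_1,& \Gamma Y_{ji}&=b_i\ell_2-a_i\ell_4.
\end{aligned}
\end{equation}
Substitution into $\ell_5$ gives the identity
\begin{equation}\label{eq:id}
\lambda_1\ell_1+\lambda_2\ell_2+\lambda_3\ell_3+\lambda_4\ell_4+\Delta\Gamma\ell_5=0,
\end{equation}
where
\begin{align*}
\lambda_1&=\Gamma(b_i\zeta_i-b_j\zeta_j),&\lambda_2&=\Delta(b_i\mu_i-b_j\mu_j),\\
\lambda_3&=\Gamma(a_i\zeta_j-a_j\zeta_i),&\lambda_4&=\Delta(a_j\mu_j-a_i\mu_i).
\end{align*}
These coefficients are symmetric in $i,j$, and
\begin{equation}\label{eq:F}
F_{ij}=\lambda_1r_is_is_j+\lambda_2r_j,\qquad F^*_{ij}=-\lambda_3s_i^2s_j-\lambda_4s_j.
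\end{equation}
They are not all zero, since otherwise $L_{ij}=L_{ji}=0$ and $\Theta=0$.

We check that the five forms vanish together only at zero. If $\Delta\Gamma\ne0$, this follows from (\ref{eq:inv}). If $\Delta=0$, then $\lambda_2=\lambda_4=0$ and $\lambda_1$ is a multiple of $\lambda_3$, so $\lambda_3\ne0$. A common zero then has $Y_{ij}=Y_{ji}=0$ and $(M_{ij},M_{ji})=\theta(a_i,a_j)$, and $\ell_5=-\theta\lambda_3/\Gamma$ forces $\theta=0$. If $\Gamma=0$, then likewise $\lambda_4\ne0$, $M_{ij}=M_{ji}=0$ and $(Y_{ij},Y_{ji})=\theta(a_j,a_i)$, and $\ell_5=\theta\lambda_4/\Delta$ forces $\theta=0$.

Let $\omega$ be the largest absolute value of an off-diagonal entry of $M$ or $Y$. By (\ref{eq:five}), for every pair $\ell_1,\dots,\ell_4$ are $O(\epsilon)$ and $\ell_5=o(\omega)$. The previous paragraph gives $\omega\le O(\epsilon)+o(\omega)$. So $\omega=O(\epsilon)$ and $\ell_5=o(\epsilon)$. Also by (\ref{eq:five}),
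\begin{align*}
-\ell_1/\epsilon&\to r_ip_iw_j-r_jp_jw_i,&-\ell_2/\epsilon&\to(r_jp_iw_j-r_ip_jw_i)/(s_is_j),\\
-\ell_3/\epsilon&\to s_jp_j\tau_i-s_ip_i\tau_j,&-\ell_4/\epsilon&\to p_j\tau_i/s_j-p_i\tau_j/s_i.
\end{align*}
Multiply (\ref{eq:id}) by $s_is_j/\epsilon$ and pass to the limit. By (\ref{eq:F}) we obtain
\[
p_iL_{ij}=p_jL_{ji}\qquad\text{for all }i\ne j.
\]
This system of three linear equations for $p$ has determinant $\pm\Theta\ne0$. Hence $p=0$, contradicting $|p|=1$.
\end{proof}

\subsection{The components $\mathcal P$, $\mathcal T$ and $\mathcal E$}

We show that $\Theta$ is a nonzero polynomial for each of these components. There is then an arbitrarily small $(w,\tau)$ at which none of the polynomials vanishes. The corresponding $T$ and $W$ are interior points of $K$, and Lemma~\ref{lem:obs} gives the last assertion of Theorem~\ref{th:stable}.

Suppose $\Theta\equiv0$. The form $L_{ij}$ involves only $(w_j,\tau_j)$. So if all six forms are nonzero, unique factorisation shows that $L_{ij}$ and $L_{lj}$ are proportional whenever $i,j,l$ are distinct.

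\medskip\noindent\emph{The components $\mathcal P$ and $\mathcal T$.} Multiplying $r_i,a_i,b_i$ by the diagonal entries $z_i$ of $Z_k$ multiplies $F_{ij}$ by $z_j$ and preserves $F^*_{ij}$. We may therefore take $k=0$. Using $\Delta+\Gamma=(a_i-a_j)(b_i+b_j)$ and $\Delta b_i-\Gamma b_j=a_i(b_i^2-b_j^2)$, we find
\begin{align*}
\mathcal P:\quad\frac{L_{ij}}{(a_i-a_j)(b_i-b_j)}&=(b_i+b_j)w_j+(a_i+a_j)\tau_j,\\
\mathcal T:\quad\frac{L_{ij}}{\alpha\beta(a_i-a_j)(b_i-b_j)}&=\Bigl(\frac1{b_i}+\frac1{b_j}\Bigr)\frac{\beta w_j}{a_j}+\Bigl(\frac1{a_i}+\frac1{a_j}\Bigr)\frac{\alpha\tau_j}{b_j}.
\end{align*}
All the pairwise sums here are positive, because $k=0$ is the unique maximiser. For $\mathcal P$, proportionality makes $(b_i+b_j)/(a_i+a_j)$ the same for all three pairs. So $B$ is a positive multiple of $A$, which is excluded. For $\mathcal T$ the same argument applies to the reciprocals.

\medskip\noindent\emph{The component $\mathcal E$.} Number the indices so that $(i,j,l)=(1,2,3)$. Multiplying $A$ or $B$ by a nonzero constant only rescales $w$ and $\tau$ in $\Theta$. So we may take
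\begin{gather*}
A=\diag(f,-s,1),\qquad B=\diag(-t,g,1),\\
R_0=\diag(1,t,t),\qquad S_0=\diag(s,1,s),
\end{gather*}
with $|f|,|g|>1$ and $0<|s|,|t|<1$. Substitution gives
\begin{gather*}
F_{13}=-2stf(1-t^2),\quad F_{31}=2st(1-t^2),\quad F_{23}=F_{32}=-2st^2(g^2-1),\\
F_{12}=-t(J_1+tJ_2),\qquad F_{21}=-t(tJ_1+J_2),
\end{gather*}
where $J_1=(fg-st)(1+gs)$ and $J_2=(gs-ft)(g+s)$. The $F^*_{ij}$ follow by exchanging $1\leftrightarrow2$, $s\leftrightarrow t$ and $f\leftrightarrow g$.

We shall deduce $ft=gs=-1$. This makes the original $AB$ scalar, and the scalar is positive since $\det AB>0$. That case is excluded.

The four forms with an index $3$ are nonzero. If one of $L_{12},L_{21}$ is zero, then so is the other. In that case $J_1=J_2=0$, which gives $ft=gs=-1$.

Otherwise $L_{13}$ and $L_{23}$ are proportional, that is,
\begin{equation}\label{eq:prop}
fg(1-s^2)(1-t^2)=st(f^2-1)(g^2-1).
\end{equation}
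The vanishing of the coefficient of $w_1w_2w_3$ in $\Theta$ gives $F_{12}+fF_{21}=0$, or
\[
s(g^2-1)\bigl[2f+t(1+f^2)\bigr]+f(1-t^2)\bigl[2s+g(1+s^2)\bigr]=0.
\]
Eliminating $s(g^2-1)$ by (\ref{eq:prop}) turns this into the first equation below. The coefficient of $\tau_1\tau_2\tau_3$ gives the second in the same way:
\begin{align*}
fg(1-s^2)(1+ft)+st(f^2-1)(1+gs)&=0,\\
st(g^2-1)(1+ft)+fg(1-t^2)(1+gs)&=0.
\end{align*}
By (\ref{eq:prop}), this linear system for $1+ft$ and $1+gs$ has determinant
\[
fg(1-s^2)(1-t^2)(fg-st)\ne0.
\]
So again $ft=gs=-1$.

\subsection{The component $\mathcal S_c$ with a double eigenvalue}

Let $c_1=c_2=c>0$, and put
\[
X=e_1e_2^T+e_2e_1^T,\qquad E=I+\epsilon X,\qquad E'=I-\frac{2a_1a_2}{a_1^2+a_2^2}\,\epsilon X.
\]
For small $\epsilon>0$ the matrices $(1-\sqrt\epsilon)E$ and $(1-\sqrt\epsilon)E'$ are interior points of $K$. Give Alice and Bob noise with these matrices. Up to a positive factor, this replaces $A$ and $B$ by $\tilde A=E'AE$ and $\tilde B=E'BE$.

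At an equilibrium, $J=RS\tilde A$ and $\tilde BRS$ are symmetric by Lemma~\ref{lem:br}. Hence $\tilde A^T\tilde BJ=\tilde A^T(\tilde BRS)\tilde A$ is symmetric. The matrix $\tilde A^T\tilde B$ is block diagonal, with upper block
\[
cI+2c\gamma\epsilon\begin{pmatrix}0&1\\-1&0\end{pmatrix}+O(\epsilon^2),\qquad\gamma=\frac{a_2^2-a_1^2}{a_1^2+a_2^2}\ne0.
\]
Comparing the entries $(1,2)$ and $(2,1)$ of $\tilde A^T\tilde BJ$ gives $J_{11}+J_{22}=O(\epsilon)$. On $\mathcal S_c$, however, $RSA=c\,uu^T/|Bu|$ with $u\perp e_3$, so the corresponding sum is at least $c/\|B\|$. A fixed neighbourhood of $\mathcal S_c$ therefore contains no equilibrium for small $\epsilon>0$. This completes the proof of Theorem~\ref{th:stable}. \qed

\end{document}
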